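\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\epsef}{\eps^{\mathrm{eff}}}
\newcommand{\muef}{\mu^{\mathrm{eff}}}
\newcommand{\inc}{^{\mathrm{inc}}}
\newcommand{\loc}{_{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Artificial magnetism through a cellwise magnetization]{Artificial magnetism in 3D dielectric metamaterials through a cellwise magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

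\begin{abstract}
Bouchitt\'e, Bourel and Felbacq showed that a bounded $\eta$-periodic array of inclusions with permittivity of order $\eta^{-2}$ scatters, as $\eta\to0$, like a homogeneous body with a resonant permeability. We give a short proof of their theorem, including the a priori bound and the strong convergence of the fields. Subtracting an explicit magnetization in each cell turns the problem, for every $\eta$, into a Maxwell system with bounded fields and a coercive constitutive law. The div-curl lemma then yields the effective laws and the correctors together. No simple connectedness is needed. We also show by an example that, for merely Lipschitz data, the electric corrector has to be omitted in the cells cut by the boundary of the obstacle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and description of the model}

\subsection*{Physical background and earlier work}
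Mie resonances allow a composite made of non-magnetic dielectrics to display a magnetic activity \cite{OP}. For parallel fibers this was justified in \cite{BF}. The three-dimensional result was announced in \cite{BBF09} and proved by Bouchitt\'e, Bourel and Felbacq in \cite{BBF}. Its difficulty is that the curl of the magnetic field is of order $1/\eta$, and that the weak limit of this field is not the effective magnetic field.

In \cite{BBF} the effective field is defined as a circulation of the two-scale limit, called the geometric average. The cell problem is solved in a space of fields without circulation, and is then matched with a spectral problem for currents. Strong convergence is proved afterwards, in turn for the current, the magnetic field and the electric field. This uses limits of Poynting fluxes and a $W^{-1,2}$ compactness argument, which rests on a refined two-scale theorem.

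Two-scale convergence is also the tool of Cherednichenko and Cooper \cite{CC}, who treat a coercive version of the equation, and of Verf\"urth \cite{V}, who obtains the two-scale limit for $C^2$ geometries with an impedance condition in place of the radiation condition. The geometric average has been developed further in \cite{SU,PSU}.

\subsection*{Our contribution}
We apply the textbook relation $H=B-M$ \emph{before} passing to the limit. The large part of the current is a divergence-free field confined to each inclusion. It is the curl of an explicit magnetization $M_\eta$ supported in the same cell, and Faraday's law expresses $M_\eta$ exactly as a bounded operator applied to the magnetic field. This has two consequences.
\begin{itemize}
\item[-] The field $H_\eta-M_\eta$ has a bounded curl. The limit Maxwell system, with its transmission conditions, follows by taking ordinary weak limits.
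\item[-] The law linking $H_\eta-M_\eta$ to $H_\eta$ is coercive. The div-curl lemma therefore computes the distance between the solution and any periodic cell solution. This gives both the effective laws and the strong convergence.
\end{itemize}
Two-scale convergence, the geometric average, the second spectral problem and the three separate proofs of strong convergence are no longer needed.

The ingredients have the following origins. The formula for the magnetization is that of multipolar electrodynamics, due to Power, Zienau and Woolley \cite{PZ,W}. The comparison with cell solutions is the classical method of Murat and Tartar, combined with Minty's monotonicity argument \cite{M,T}. Extending a flux through stiff inclusions is standard \cite{JKO}. From \cite{BBF} we keep the definition of the effective quantities, the idea of the uniqueness proof and the normalization used for the a priori bound. No result of \cite{BBF} is assumed.

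One point of the statement in \cite{BBF} requires a correction. The electric corrector is a sum of products of two $L^2$ functions, and it may fail to be square integrable in the cells cut by $\partial\Omega$ (Section \ref{s:example}). We prove the electric convergence in all cases with the corrector omitted in these cells, and we characterize the cases in which it can be kept. All the other assertions are proved as stated in \cite{BBF}.

\subsection*{Notations}
We set $Y=(-\frac12,\frac12)^3$ and $B_R=\{|x|<R\}$. The product $a\cdot b$ is bilinear on $\C^3$. We write $\langle u\rangle=\int_Yu$, $(u,v)=\int_Yu\cdot\ov v$ and $\|u\|^2=(u,u)$. The index $\sharp$ indicates $Y$-periodicity, and periodic fields are differentiated in $\R^3$. Constants $c,C>0$ do not depend on $\eta\in(0,1]$.

\subsection*{Geometrical assumptions}
The obstacle $\Omega\subset\R^3$ is a bounded Lipschitz domain. The inclusion $\Sigma\subset Y$ is the closure of a connected Lipschitz domain, and $\Sigma^*=Y\setminus\Sigma$. A cell $\eta(j+Y)$, $j\in\Z^3$, is \emph{full} if it lies in $\Omega$, and \emph{cut} if it meets $\partial\Omega$. Each full cell contains the inclusion $\eta(j+\Sigma)$, and $\Sigma_\eta$ is the union of these inclusions. The union $\Lambda_\eta$ of the cut cells contains no inclusion, and $|\Lambda_\eta|\to0$.

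\subsection*{Constitutive parameters and scaling}
Let $\eps_e>0$ and $\Im\eps_r>0$. The background permittivity $\eps_*$ equals $\eps_e$ in $\Omega$ and $1$ outside. We set
\[
\eps_\eta=\eps_r\eta^{-2}\ \text{ in }\Sigma_\eta,\qquad
\eps_\eta=\eps_*\ \text{ elsewhere},\qquad
k=\omega\sqrt{\eps_0\mu_0}>0,\qquad \tau=\eps_rk^2 .
\]

\subsection*{Diffraction problem}
We multiply all magnetic fields by $\sqrt{\mu_0/\eps_0}$. The total field $U_\eta=(E_\eta,H_\eta)\in L^2\loc(\R^3;\C^6)$ then solves
\begin{equation}\label{max}
\curl E_\eta=ikH_\eta,\qquad \curl H_\eta=-ik\eps_\eta E_\eta\qquad\text{in }\R^3 .
\end{equation}
The incident wave $U\inc$ is an entire solution of the vacuum system, and $U_\eta-U\inc$ is radiating. Here a pair $(E,H)$ is called \emph{radiating} if
\begin{equation}\label{SM}
(E,H)=O(|x|^{-1}),\qquad \frac{x}{|x|}\wedge E-H=o(|x|^{-1})\qquad\text{as }|x|\to\infty .
\end{equation}
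As in \cite{BBF}, the solvability of this problem for fixed $\eta$ is taken as known.

\section{Presentation of the results}

The limit problem for $U=(E,H)\in L^2\loc(\R^3;\C^6)$ is
\begin{gather}
\curl E=ik\mu H,\qquad \curl H=-ik\eps E\qquad\text{in }\R^3,\label{hom}\\
U-U\inc\ \text{ is radiating},\label{rad}
\end{gather}
where $(\eps,\mu)=(\epsef,\muef)$ in $\Omega$ and $\eps=\mu=I$ outside. The constant tensors $\epsef,\muef$ are defined in Subsection \ref{s:laws}, where we check that
\begin{equation}\label{pos}
\epsef\text{ is real symmetric positive definite},\qquad \Im(\muef b\cdot\ov b)>0\quad\text{for }b\in\C^3\setminus\{0\}.
\end{equation}

\begin{lemma}\label{l:unique}
Under \eqref{pos}, problem \eqref{hom}--\eqref{rad} has at most one solution.
\end{lemma}

\begin{proof}
Let $U\inc=0$. By \eqref{SM} and the divergence theorem, as $R\to\infty$,
\[
\int_{\partial B_R}|H|^2+o(1)=\Re\int_{\partial B_R}(E\wedge\ov H)\cdot n=-k\int_\Omega\Im(\muef H\cdot\ov H).
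\]
Hence $H=0$ in $\Omega$, and $E=0$ there by \eqref{hom}. So $U$ solves the vacuum system in all of $\R^3$. It is therefore analytic, and vanishes identically.
\end{proof}

\subsection{Effective laws}\label{s:laws}

\subsubsection*{Effective permittivity}
For $l=1,2,3$, let $\chi_l\in W^{1,2}_\sharp(Y)$ be equal to $-y_l$ in $\Sigma$ and harmonic outside $\Sigma+\Z^3$. Set
\begin{equation}\label{defeps}
E^l=e_l+\nabla\chi_l,\qquad \epsef_{lm}=\eps_e\langle E^l\cdot E^m\rangle .
\end{equation}
This tensor is real symmetric, and $\epsef\ge\eps_eI$ by Jensen's inequality.

\subsubsection*{Effective permeability}
The space of confined currents is
\[
Z_0=\{f\in L^2(Y;\C^3):\ \dv f=0\text{ in }Y,\ f=0\text{ in }\Sigma^*\}.
\]
Every $f\in Z_0$ has zero mean. Let $\psi_f$ be the periodic solution of $-\Delta\psi_f=f$ with zero mean, and put
\[
m(f)=\frac12\int_\Sigma y\wedge f\,dy,\qquad \Gamma f=\curl\psi_f+m(f).
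\]
The function $\dv\psi_f$ is periodic, harmonic and of zero mean, so it vanishes. It follows that
\begin{gather}
\curl\Gamma f=f,\qquad \dv\Gamma f=0,\qquad \langle\Gamma f\rangle=m(f),\label{Gamma}\\
(\Gamma f,\Gamma g)=\int_Y\nabla\psi_f:\nabla\ov{\psi_g}+m(f)\cdot\ov{m(g)} .\notag
\end{gather}
The operator $\Gamma:Z_0\to L^2(Y;\C^3)$ is real, compact and injective. Thus $Z_0$ has an orthonormal basis of real fields $f_n$ such that
\begin{equation}\label{spec}
(\Gamma f_n,\Gamma g)=\alpha_n(f_n,g)\quad\text{for all }g\in Z_0,\qquad 0<\alpha_n\to0 .
\end{equation}
With $m_n=m(f_n)$, we define
\begin{equation}\label{defmu}
\muef=I+\sum_n\frac{\tau}{1-\tau\alpha_n}\,m_n\otimes m_n,\qquad
H^l=e_l+\sum_n\frac{\tau\,(e_l\cdot m_n)}{1-\tau\alpha_n}\,\Gamma f_n .
\end{equation}
The series converge, since $\inf_n|1-\tau\alpha_n|>0$ and $b\cdot m_n=(\Gamma^*b,f_n)$ is square summable for each $b\in\C^3$. These are the quantities of \cite{BBF}. In terms of $\lambda_n=1/\alpha_n$ and $u_n=\Gamma f_n/\sqrt{\alpha_n}$, they read
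\[
\muef=I+\sum_n\frac{\tau}{\lambda_n-\tau}\langle u_n\rangle\otimes\langle u_n\rangle,\qquad
H^l=e_l+\sum_n\frac{\tau\,(e_l,u_n)}{\lambda_n-\tau}\,u_n .
\]

To complete the proof of \eqref{pos}, note that
\[
\Im(\muef b\cdot\ov b)=\Im\tau\,\sum_n\frac{|b\cdot m_n|^2}{|1-\tau\alpha_n|^{2}} .
\]
If this vanishes, then $b\cdot m(g)=0$ for all $g\in Z_0$. Take $g=\curl(\varphi\ov b)$, where $\varphi$ is smooth, supported in $\Sigma$ and of integral $1$. Then $m(g)=\ov b$, so $b=0$.

\subsection{Main convergence result}
To a field $U=(E,H)$ we associate $U_0=(E_0,H_0)$, given by $U_0(x,y)=U(x)$ for $x\notin\Omega$ and by
\begin{equation}\label{U0}
E_0(x,y)=\sum_{l=1}^3E_l(x)E^l(y),\qquad H_0(x,y)=\sum_{l=1}^3H_l(x)H^l(y)\qquad\text{for }x\in\Omega .
\end{equation}

\begin{theorem}\label{t:main}
Problem \eqref{hom}--\eqref{rad} has a unique solution $U$, and $U_\eta\to U$ in $C^\infty(K)$ for every compact set $K\subset\R^3\setminus\ov\Omega$. For every ball $B_R\supset\ov\Omega$,
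\begin{gather}
\int_{B_R}\Big|H_\eta(x)-H_0\Big(x,\frac x\eta\Big)\Big|^2dx\to0,\label{cvH}\\
\int_{B_R\setminus\Lambda_\eta}\Big|E_\eta(x)-E_0\Big(x,\frac x\eta\Big)\Big|^2dx+\int_{\Lambda_\eta}|E_\eta|^2dx\to0 .\label{cvE}
\end{gather}
Consequently, $\int_{B_R}|E_\eta(x)-E_0(x,x/\eta)|^2dx\to0$ if and only if
\begin{equation}\label{adm}
\int_{\Lambda_\eta}|E_0(x,x/\eta)|^2dx\to0 .
\end{equation}
\end{theorem}

\begin{remark}\label{r:adm}
Condition \eqref{adm} does not involve $U_\eta$. It expresses the admissibility of $E_0$ as a two-scale function. By H\"older's inequality, it holds if $E\in L^p(\Omega)$ and $\nabla\chi_l\in L^q(Y)$ with $1/p+1/q=1/2$. In particular it holds for every Lipschitz $\Omega$ if $\partial\Sigma$ is of class $C^{1,\alpha}$, since one can take $q=\infty$.

The condition is absent from \cite{BBF} because, in Section 4.1 there, all products $u(x)v(y)$ of two $L^2$ functions are regarded as admissible. In general $u(x)v(x/\eta)$ is only integrable, and Proposition \ref{p:example} shows that \eqref{adm} can fail under the hypotheses of \cite{BBF}.
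\end{remark}

\section{Preliminary background}

\subsection{Classical results}
We use the div-curl lemma in its simplest form.

\begin{lemma}[\cite{M,T}]\label{l:divcurl}
Let $u_\eta\rightharpoonup u$ and $v_\eta\rightharpoonup v$ in $L^2\loc(\R^3;\C^3)$, with $\curl u_\eta$ and $\dv v_\eta$ bounded in $L^2\loc$. Then $u_\eta\cdot\ov{v_\eta}\to u\cdot\ov v$ in the sense of distributions.
\end{lemma}

Solutions of the vacuum system solve the Helmholtz equation, so local $L^2$ bounds give local $C^\infty$ bounds for them. We also need the Stratton--Chu formula. Let $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$.

\begin{lemma}[{\cite[Section 6.2]{CK}}]\label{l:SC}
A smooth solution $(E,H)$ of the vacuum system in $\{|x|\ge r\}$ is radiating if and only if, for $|x|>r$,
\[
E(x)=\curl\int_{\partial B_r}\Phi_k(x-\cdot)\,n\wedge E-\frac1{ik}\curl\curl\int_{\partial B_r}\Phi_k(x-\cdot)\,n\wedge H .
\]
\end{lemma}

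Since $\Sigma$ is connected and Lipschitz, Poincar\'e's inequality and Sobolev extension give a linear map $\nabla q\mapsto\tilde q$, from $\nabla W^{1,2}(\Sigma)$ to $W^{1,2}_0(Y)$, such that
\begin{equation}\label{ext}
\nabla\tilde q=\nabla q\ \text{ in }\Sigma,\qquad \|\nabla\tilde q\|\le C\|\nabla q\|_{L^2(\Sigma)} .
\end{equation}
Thus $Z_0$ is the orthogonal complement in $L^2(\Sigma;\C^3)$ of the closed subspace $\nabla W^{1,2}(\Sigma)$.

Let $P$ be the orthogonal projector of $L^2(Y;\C^3)$ onto $Z_0$. It is the restriction to $\Sigma$ followed by the Helmholtz projector of $\Sigma$. On a bounded Lipschitz domain, the Helmholtz projector is bounded in $L^p$ for some $p>3$ \cite[Section 11]{FMM}. This last fact serves only to keep the cut cells in \eqref{cvH}.

\subsection{Magnetization of a confined current}
For $g\in Z_0$, extended by zero to $\R^3$, we set
\begin{equation}\label{defL}
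Lg(y)=\int_1^\infty ty\wedge g(ty)\,dt .
\end{equation}

\begin{lemma}\label{l:L}
The operator $L:Z_0\to L^2(Y;\C^3)$ is bounded. The field $Lg$ has compact support in $Y$, and
\[
\curl Lg=g,\qquad \langle Lg\rangle=m(g).
\]
\end{lemma}

\begin{proof}
The norm of the integrand in $L^p(\R^3)$ is $t^{-3/p}\|y\wedge g\|_{L^p}$. So the integral converges in $L^1$ and in $L^2$, and $L$ is bounded. The mean is obtained from $\int_1^\infty t^{-3}dt=\frac12$. The support lies in any closed cube centered at $0$ that contains $\Sigma$. Finally, $\dv g=0$ gives
\[
\curl_y\big(ty\wedge g(ty)\big)=-2t\,g(ty)-t^2\sum_ly_l(\partial_lg)(ty)=-\partial_t\big(t^2g(ty)\big)
\]
in the sense of distributions. We integrate over $t>1$, noting that $t^2g(t\,\cdot)\to0$ in $L^1$ as $t\to\infty$.
\end{proof}

The inverse permeability of a cell will be the bounded operator $N=I-\tau LL^*$ on $L^2(Y;\C^3)$. Put $\theta=1+i\,\Re\tau/\Im\tau$. Then $\Re\theta=1$ and $\Re(\theta\tau)=0$, so that
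\begin{equation}\label{coer}
\Re\big[\theta\,(Nu,u)\big]=\|u\|^2\qquad\text{for all }u\in L^2(Y;\C^3).
\end{equation}

\section{Analysis of the electromagnetic field in a cell}

\subsection{Splitting of the displacement current}
Given a full cell $\eta(j+Y)$ and a field $F$, we write $\widehat F(y)=F(\eta(j+y))$ for $y\in Y$. To a solution of \eqref{max} we associate two fields $G_\eta$ and $D_\eta$. In each full cell they are defined by
\begin{equation}\label{defGD}
\widehat G_\eta=N\widehat H_\eta,\qquad \widehat D_\eta=(I-P)\big(\widehat\eps_\eta\widehat E_\eta\big).
\end{equation}
Elsewhere we set $G_\eta=H_\eta$ and $D_\eta=\eps_*E_\eta$. Observe that $D_\eta=\eps_*E_\eta$ everywhere outside $\Sigma_\eta$. The next proposition removes the high contrast from the problem.

\begin{proposition}\label{p:split}
We have
\begin{equation}\label{max2}
\curl E_\eta=ikH_\eta,\qquad \curl G_\eta=-ikD_\eta\qquad\text{in }\R^3 .
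\end{equation}
In particular $\dv H_\eta=\dv D_\eta=0$. In each full cell,
\begin{equation}\label{bound}
\|\widehat G_\eta\|+\|\widehat D_\eta\|+\eta^{-1}\|\widehat E_\eta\|_{L^2(\Sigma)}\le C\big(\|\widehat E_\eta\|+\|\widehat H_\eta\|\big).
\end{equation}
\end{proposition}

\begin{proof}
In a full cell, $\curl\widehat E_\eta=ik\eta\widehat H_\eta$. For $g\in Z_0$, Lemma \ref{l:L} gives
$(\widehat E_\eta,g)=(\widehat E_\eta,\curl Lg)=ik\eta(\widehat H_\eta,Lg)$. In other words,
\begin{equation}\label{faraday}
P\widehat E_\eta=ik\eta\,L^*\widehat H_\eta .
\end{equation}
The magnetization $M_\eta=H_\eta-G_\eta$ satisfies $\widehat M_\eta=\tau LL^*\widehat H_\eta$, so it vanishes near the faces of the cells. By Lemma \ref{l:L} and \eqref{faraday},
\[
\widehat{\curl M_\eta}=\eta^{-1}\tau L^*\widehat H_\eta=-ik\,\eps_r\eta^{-2}P\widehat E_\eta=-ik\,P\big(\widehat\eps_\eta\widehat E_\eta\big).
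\]
Subtracting this from the second equation of \eqref{max} gives \eqref{max2}.

As $\widehat D_\eta$ is orthogonal to $Z_0$, it equals a gradient $\nabla q$ in $\Sigma$. We test $\dv\widehat D_\eta=0$ with the function $\tilde q$ of \eqref{ext}:
\[
\|\widehat D_\eta\|_{L^2(\Sigma)}^2=-\eps_e\int_{\Sigma^*}\widehat E_\eta\cdot\ov{\nabla\tilde q}\le C\|\widehat E_\eta\|\,\|\widehat D_\eta\|_{L^2(\Sigma)} .
\]
Hence $\|\widehat D_\eta\|\le C\|\widehat E_\eta\|$. In $\Sigma$ we have $\widehat E_\eta=P\widehat E_\eta+\eps_r^{-1}\eta^2\widehat D_\eta$. Together with \eqref{faraday} and the boundedness of $N$, this proves \eqref{bound}.
\end{proof}

\subsection{Shape fields}
For $a,b\in\C^3$ we set $E^a=\sum_la_lE^l$, $H^b=\sum_lb_lH^l$ and $G^b=NH^b$, extended periodically. Recall that $E^a=0$ in $\Sigma$.

\begin{lemma}\label{l:cell}
\begin{itemize}
\item[(i)] The field $E^a$ is curl-free with mean $a$. There is a divergence-free field $D^a\in L^2_\sharp(Y;\C^3)$ with mean $\epsef a$, such that $D^a=\eps_eE^a$ in $\Sigma^*$.
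\item[(ii)] The field $G^b$ is curl-free with mean $b$. The field $H^b$ is divergence-free with mean $\muef b$.
\item[(iii)] The field $H^b$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first assertion is clear. By \eqref{ext} and the Riesz theorem, we can extend $\eps_eE^a|_{\Sigma^*}$ to a field $D^a\in L^2(Y;\C^3)$ such that
\[
\int_\Sigma D^a\cdot\nabla q=-\eps_e\int_{\Sigma^*}E^a\cdot\nabla\tilde q\qquad\text{for all }q\in W^{1,2}(\Sigma).
\]
Then $\langle D^a\cdot\nabla\varphi\rangle=0$ for $\varphi=\tilde q$. The same holds when $\varphi\in W^{1,2}_\sharp(Y)$ is constant in $\Sigma$, by the definition of $\chi_l$. Every element of $W^{1,2}_\sharp(Y)$ is a sum of two such functions, so $\dv D^a=0$. Consequently
$\langle D^a\rangle\cdot e_l=\langle D^a\cdot E^l\rangle=\eps_e\langle E^a\cdot E^l\rangle=\epsef a\cdot e_l$.

(ii) By \eqref{defmu} we have
\[
H^b=b+\Gamma f,\qquad\text{where}\quad f=\sum_n\frac{\tau\,(b\cdot m_n)}{1-\tau\alpha_n}f_n\in Z_0 .
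\]
So the assertions on $H^b$ follow from \eqref{Gamma}. For $g\in Z_0$, the periodic field $\Gamma g-Lg$ is curl-free with zero mean. It is thus the gradient of a periodic function, and
\begin{equation}\label{LG}
(v,Lg)=(v,\Gamma g)\qquad\text{for every periodic divergence-free }v .
\end{equation}
With \eqref{spec}, this gives $L^*\Gamma f_n=\alpha_nf_n$ and $L^*b=\sum_n(b\cdot m_n)f_n$. Therefore $\tau L^*H^b=f$. It follows that $G^b=b+\Gamma f-Lf$, which is curl-free with mean $b$.

(iii) By \eqref{LG}, for all $g\in Z_0$,
\[
(f,g)=\tau(H^b,\Gamma g)=\tau\big(\psi_f+\tfrac12(\muef b)\wedge y,\,g\big).
\]
Since $\psi_f\in W^{2,2}_\sharp\subset L^\infty$, the field $f$ is the image under $P$ of a bounded field. Hence $f\in L^p$ for some $p>3$. Then $\psi_f\in W^{2,p}_\sharp$, and $\Gamma f$ is bounded.
\end{proof}

\subsection{Size of the corrector}
Let $W=\sum_l(|E^l|^2+|H^l|^2)\in L^1_\sharp(Y)$. Then $|U_0(x,y)|^2\le|U(x)|^2W(y)$ for $x\in\Omega$.

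\begin{lemma}\label{l:size}
Every solution $U$ of \eqref{hom} is smooth in $\Omega$. In each full cell $Q$,
\[
\int_Q|U_0(x,x/\eta)|^2dx\le C\int_Q|U|^2dx .
\]
\end{lemma}

\begin{proof}
In $\Omega$ we add to \eqref{hom} its consequences $\dv(\epsef E)=\dv(\muef H)=0$. This system has constant coefficients. It is elliptic, because by \eqref{pos} neither $\epsef\zeta\cdot\zeta$ nor $\muef\zeta\cdot\zeta$ vanishes for real $\zeta\ne0$. So $U$ is smooth in $\Omega$.

Let $Y'\subset Y$ be a compact neighborhood of $\Sigma$. Rescaling $Q$ to $Y$ only multiplies the terms of order zero by $\eta\le1$, so the interior estimate $\sup_{Y'}|\widehat U|\le C\|\widehat U\|$ holds uniformly. The shape fields are harmonic outside $\Sigma+\Z^3$, so $W$ is bounded in $Y\setminus Y'$. These two bounds give $\int_Y|\widehat U|^2W\le C\|\widehat U\|^2$.
\end{proof}

\section{Proof of the main result}

We proceed in two stages.
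\begin{itemize}
\item In Proposition \ref{p:limit} we pass to the limit, strongly, in any locally bounded sequence of solutions.
\item We then apply this to a normalized sequence. This gives at once the a priori bound and the solvability of the limit problem.
\end{itemize}
For a solution $U$ of \eqref{hom}, we denote by $V_\eta[U]$ the field equal to $U_0(x,x/\eta)$ outside $\Lambda_\eta$ and to $0$ in $\Lambda_\eta$. By Lemma \ref{l:size} it is bounded in $L^2\loc(\R^3)$.

\subsection{Convergence of bounded sequences}

\begin{proposition}\label{p:limit}
Let $U_\eta$, with $\eta\to0$, be a sequence of solutions of \eqref{max} which is bounded in $L^2\loc(\R^3)$. There are a subsequence and a solution $U$ of \eqref{hom} such that $U_\eta-V_\eta[U]\to0$ in $L^2\loc(\R^3)$ and $U_\eta\to U$ in $C^\infty\loc(\R^3\setminus\ov\Omega)$.
\end{proposition}

\begin{proof}
By \eqref{bound} we may assume that
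\[
(E_\eta,D_\eta,G_\eta,H_\eta)\rightharpoonup(E,D,H,B)\qquad\text{in }L^2\loc(\R^3).
\]
Note that $H$ is the limit of $G_\eta$. We set $U=(E,H)$. From \eqref{max2} we get $\curl E=ikB$ and $\curl H=-ikD$ in $\R^3$. Outside $\ov\Omega$ we have $D=E$ and $B=H$, and $U_\eta\to U$ in $C^\infty\loc$ there.

\medskip\noindent
\textbf{Step 1: distance to a cell solution.}
Write $E^a_\eta(x)=E^a(x/\eta)$, and define $D^a_\eta$, $G^b_\eta$, $H^b_\eta$ likewise. We claim that for all $a,b\in\C^3$,
\begin{equation}\label{key}
\begin{aligned}
\eps_*|E_\eta-E^a_\eta|^2&\to(D-\epsef a)\cdot\ov{(E-a)},\\
|H_\eta-H^b_\eta|^2&\to\Re\big[\theta\,(H-b)\cdot\ov{(B-\muef b)}\big]
\end{aligned}
\end{equation}
in $\mathcal D'(\Omega)$, and that for $a=b=0$ this holds in $\mathcal D'(\R^3)$.

By \eqref{max2} and Lemmas \ref{l:cell} and \ref{l:divcurl}, the right-hand sides are the limits of
\begin{equation}\label{prod}
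(D_\eta-D^a_\eta)\cdot\ov{(E_\eta-E^a_\eta)}\qquad\text{and}\qquad
\Re\big[\theta\,(G_\eta-G^b_\eta)\cdot\ov{(H_\eta-H^b_\eta)}\big].
\end{equation}
It remains to compare \eqref{prod} with the left-hand sides of \eqref{key}. Only full cells matter. Indeed, for small $\eta$ they cover any given compact subset of $\Omega$ up to a null set, and for $a=b=0$ the expressions coincide outside them.

In the full cells, the two electric expressions differ only on $\Sigma_\eta$. There $E^a_\eta=0$, and $\|E_\eta\|_{L^2(\Sigma_\eta)}\le C\eta$ by \eqref{bound}. So their difference is $O(\eta)$ in $L^1$.

The difference of the two magnetic expressions is bounded in $L^1$. It has zero mean in each full cell, by \eqref{coer} with $u=\widehat H_\eta-H^b$. Its integral against a smooth function is therefore $O(\eta)$. This proves \eqref{key}.

\medskip\noindent
\textbf{Step 2: effective laws.}
The limits in \eqref{key} are non-negative. For almost every $x\in\Omega$, this holds for all $(a,b)$ in a countable dense set, hence for all $(a,b)$. Fix such a point $x$ and $\zeta\in\C^3$. Choose $a=E(x)-t\zeta$ and $b=H(x)-t\zeta$, divide by $t>0$, and let $t\to0$. At the point $x$ we obtain
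\[
\Re\big[(D-\epsef E)\cdot\ov\zeta\,\big]\ge0,\qquad
\Re\big[\theta\,\zeta\cdot\ov{(B-\muef H)}\big]\ge0 .
\]
As $\zeta$ is arbitrary, $D=\epsef E$ and $B=\muef H$ in $\Omega$. Thus $U$ solves \eqref{hom}.

\medskip\noindent
\textbf{Step 3: strong convergence.}
Along a further subsequence, $|U_\eta-V_\eta[U]|^2dx$ converges weakly to a Radon measure $\rho$ on $\R^3$. By \eqref{key} with $a=b=0$, Step 2 and Lemma \ref{l:size}, we have $\rho\le C|U|^2dx$. In particular $\rho(\partial\Omega)=0$. We already know that $\rho=0$ outside $\ov\Omega$.

Let $\xi=(a,b)$ and $U^\xi_\eta=(E^a_\eta,H^b_\eta)$. In the full cells,
\[
|U_\eta-V_\eta[U]|^2\le2\,|U_\eta-U^\xi_\eta|^2+2\,|U-\xi|^2\,W(x/\eta).
\]
By \eqref{key} and Step 2, the limit in $\Omega$ of the first term on the right is at most $C|U-\xi|^2$. The second term tends weakly to $2\langle W\rangle|U-\xi|^2$, since $U$ is continuous in $\Omega$. Hence
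\[
\rho\le C|U-\xi|^2dx\qquad\text{in }\Omega,
\]
with $C$ independent of $\xi$. Taking the infimum of the densities over a countable dense set of $\xi$ gives $\rho=0$ in $\Omega$. So $\rho=0$ in $\R^3$, as required.
\end{proof}

\subsection{End of the proof}
Let $U_\eta$ now solve the diffraction problem, and consider any sequence $\eta\to0$. Fix $r<R$ with $\ov\Omega\subset B_r$, and set
\[
t_\eta=\big(1+\|U_\eta\|_{L^2(B_R)}\big)^{-1}\in(0,1].
\]
The fields $t_\eta U_\eta$ are bounded in $L^2(B_R)$, hence uniformly on $\partial B_r$. By Lemma \ref{l:SC}, applied to $t_\eta(U_\eta-U\inc)$, they are bounded in $L^2\loc(\R^3)$.

We extract a subsequence such that $t_\eta\to t$ and Proposition \ref{p:limit} holds for $t_\eta U_\eta$, with limit $\widetilde U$. The convergence is uniform on $\partial B_r$. Passing to the limit in Lemma \ref{l:SC}, we see that $\widetilde U-tU\inc$ is radiating.

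Suppose that $t=0$. Then $\widetilde U=0$ by Lemma \ref{l:unique}, so $t_\eta U_\eta\to0$ in $L^2(B_R)$. This is impossible, because $\|t_\eta U_\eta\|_{L^2(B_R)}=1-t_\eta\to1$.

Hence $t>0$, and $U=\widetilde U/t$ is the unique solution of \eqref{hom}--\eqref{rad}. Dividing by $t_\eta$, we get
\[
U_\eta-V_\eta[U]\to0\ \text{ in }L^2\loc(\R^3),\qquad U_\eta\to U\ \text{ in }C^\infty\loc(\R^3\setminus\ov\Omega).
\]
Since $U$ does not depend on the sequence, these convergences hold for the whole family. This proves \eqref{cvE}. It also proves \eqref{cvH}, because by Lemma \ref{l:cell}(iii)
\[
\int_{\Lambda_\eta}|H_0(x,x/\eta)|^2dx\le C\int_{\Lambda_\eta}|H|^2dx\to0 .
\]
The last assertion follows from \eqref{cvE} and the triangle inequality. Theorem \ref{t.main} is proved. \qed

\section{An example concerning the cut cells}\label{s:example}

This section plays no part in the proof above. It shows that \eqref{adm} cannot be dropped. We place a sharp tip of $\Omega$ and a sharp tip of $\Sigma$ at the origin, so that the singularities of the two factors in \eqref{U0} multiply.

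\begin{proposition}\label{p:example}
There are data, with $\Omega$ and $\Sigma^*$ simply connected and a plane incident wave, such that $E_0(x,x/\eta)\notin L^2(\Omega)$ for every $\eta>0$.
\end{proposition}

\begin{proof}
For $\kappa>1$, let
\[
S=\bigcup_{l=1}^3\Big\{|y_l|+\kappa|y-y_le_l|\le\tfrac15\Big\},\qquad
\Omega=\operatorname{int}S-\tfrac15e_3,\qquad \Sigma^{(l)}=S+\tfrac15e_l .
\]
The set $S$ is star-shaped with respect to a ball, so all the geometrical assumptions hold. In a small ball $B_\delta$, the set $\ov\Omega$ coincides with the cone $K=\{x_3\le-\kappa|(x_1,x_2)|\}$.

Write $x=r\sigma$ with $\sigma\in\mathbb S^2$. Let $r^\gamma\phi(\sigma)$, with $\gamma>0$, be the positive homogeneous harmonic function outside $K$ that vanishes on $\partial K$. Points have zero capacity in $\mathbb S^2$, so we can fix $\kappa$ such that $\gamma<1/4$.

The three inclusions $\Sigma^{(l)}$ are translates of one another, so they give the same effective tensors. By cubic symmetry $\epsef=sI$, and $s>1$ can be prescribed through $\eps_e$. We fix $\eps_r$ and take $E\inc=e^{ikx_1}e_3$. The numbers $s$ and $k$ are chosen below.

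\medskip\noindent
\textbf{Step 1: the field at a tip.}
Let $v\in W^{1,2}(B_\delta)$ be non-negative, harmonic outside $K$ and equal to $-x_3$ in $K$. Then $v$ is continuous and positive on $\partial B_{\delta/2}$. The maximum principle gives $v\ge cr^\gamma\phi$ in $B_{\delta/2}\setminus K$. Expand $x_3+v$ in homogeneous harmonic functions vanishing on $\partial K$. As $\gamma<1$, the leading term $r^\gamma\phi$ has a positive coefficient. Hence
\begin{equation}\label{tip}
|e_3+\nabla v|\ge c\,r^{\gamma-1}\quad\text{near $0$, in any closed cone meeting $K$ only at $0$.}
\end{equation}

Take $\Sigma=\Sigma^{(l)}$. Then $\chi_l\le0$ by the maximum principle. After a rotation, \eqref{tip} applies to $v=-\chi_l$ and gives $|E^l(y)|\ge c|y|^{\gamma-1}$ for small $y\in K$. For $m\ne l$, the function $|y_m+\chi_m|$ is subharmonic near $0$, and vanishes on $\{y_m=0\}$ by symmetry. It is therefore $O(|y|)$, and $E^m$ is bounded in $K$ near $0$ by interior estimates.

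So $E_0(x,x/\eta)\in L^2(\Omega)$ for one value of $\eta$ implies $r^{\gamma-1}E_l\in L^2(\Omega)$. It now suffices to find $s$ and $k$ such that $r^{\gamma-1}E\notin L^2(\Omega)$. One of the three inclusions then has the required property.

\medskip\noindent
\textbf{Step 2: choice of $s$.}
Let $v_s\in L^6(\R^3)$ minimize $\int_{\R^3}|\nabla v|^2+(s-1)\int_\Omega|e_3+\nabla v|^2$. The minimum is bounded independently of $s$, and $p_s=x_3+v_s$ solves $\dv(\eps\nabla p_s)=0$. In $B_\delta$ the scalar $\eps$ depends only on $\sigma$, so
\[
p_s=\sum_ja_jr^{\nu_j}w_j(\sigma),\qquad \int_{B_r}\eps|\nabla p_s|^2=\sum_ja_j^2\,\nu_j\,r^{2\nu_j+1}.
\]
Here $\nu_j\ge0$, $-\dv_\sigma(\eps\nabla_\sigma w_j)=\nu_j(\nu_j+1)\eps w_j$, and the $w_j$ are orthonormal in $L^2(\eps\,d\sigma)$.

Suppose that, for all $s>1$, we had $a_j=0$ whenever $0<\nu_j\le1/4$. Then $\int_{B_r}|e_3+\nabla v_s|^2\le Cr^{3/2}$ uniformly in $s$. The same bound holds for a weak limit $v_\infty$ as $s\to\infty$. This limit is harmonic outside $\ov\Omega$ and vanishes at infinity. It is odd about the center of $\Omega$, so it equals $-x_3-\frac15$ in $\Omega$. By the maximum principle $v=v_\infty+\frac15\ge0$. Then \eqref{tip} gives the lower bound $cr^{1+2\gamma}$ for the same integral, a contradiction.

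We fix $s$ and a term $a\,r^\nu w(\sigma)$ of $p_s$ with $a\ne0$ and $0<\nu\le1/4$.

\medskip\noindent
\textbf{Step 3: choice of $k$.}
Set $T_ku=(k^2+\nabla\dv)(\Phi_k*u)$ and $R_ku=ik\curl(\Phi_k*u)$. The solution of \eqref{hom}--\eqref{rad} satisfies the volume integral equations
\begin{equation}\label{LS}
\begin{aligned}
E&=E\inc+T_k(\eps-I)E+R_k(\mu-I)H,\\
H&=H\inc+T_k(\mu-I)H-R_k(\eps-I)E .
\end{aligned}
\end{equation}
As $k\to0$ we have $\muef\to I$, while $T_k\to T_0$ and $R_k\to0$ in norm from $L^2(\Omega)$ to $L^2(B_1)$. The operator $-T_0$ is the orthogonal projector onto gradients, so the limit system is invertible in $L^2(\Omega)$. It follows that $E\to\nabla p_s$ and $\curl E=ik\mu H\to0$ in $L^2(B_\delta)$.

Let $F(r)=r^2\int_{\mathbb S^2}\eps\,(E\cdot\sigma)\,w\,d\sigma$. The equation $\dv(\eps E)=0$ gives $F'=r\int_{\mathbb S^2}\eps E\cdot\nabla_\sigma w$. The tangential part $E_T$ of $E$ satisfies $\partial_r(rE_T)-\nabla_\sigma(E\cdot\sigma)=r\,(\curl E)\wedge\sigma$. Testing this with $\eps\nabla_\sigma w$, we find
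\[
F''-\nu(\nu+1)r^{-2}F=g,\qquad \|g\|_{L^2(0,\delta)}\le C\|\curl E\|_{L^2(B_\delta)} .
\]
The homogeneous solution $r^{-\nu}$ is excluded, because $F/r\in L^2(0,\delta)$. Variation of constants then gives
\[
F(r)=A_k\,r^{\nu+1}+O\big(\|g\|_{L^2}\,r^{3/2}\big).
\]
As $k\to0$ we have $g\to0$ and $F\to a\nu r^{\nu+1}$ in $L^2(0,\delta)$, so $A_k\to a\nu$. We fix $k$ with $A_k\ne0$. Since $\gamma+\nu<1/2$,
\[
\int_{B_\delta}r^{2\gamma-2}|E|^2dx\ge c\int_0^\delta r^{2\gamma-4}|F|^2dr=\infty .
\]

Finally, suppose that $r^{\gamma-1}E\in L^2(\Omega)$. Singular integrals such as $T_0$ are bounded in $L^2(\R^3;r^{2\beta}dx)$ for $|\beta|<3/2$ \cite{S}, so $r^{\gamma-1}T_0(\eps-I)E\in L^2(\R^3)$. By \eqref{LS}, the field $E-T_0(\eps-I)E$ belongs to $W^{1,2}\loc$. Hardy's inequality then gives $r^{\gamma-1}E\in L^2(B_\delta)$, a contradiction.
\end{proof}

\end{document}
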